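\documentclass[reqno]{amsart}
\usepackage[hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\FIM}{FIM}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\El}{El}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ov}[1]{\overline{#1}}
\newenvironment{romanlist}{\begin{enumerate}[leftmargin=12mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}
\numberwithin{equation}{section}

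\begin{document}

\title[Subsemigroups of free inverse semigroups]{Finite presentability and isomorphism problems for subsemigroups of free inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite presentability of subsemigroups of the monogenic free inverse semigroup is understood through work of Oliveira and Silva (2005) and of Cho and Ru\v{s}kuc (2024). We treat free inverse semigroups of arbitrary rank. We prove that a finitely generated inverse subsemigroup is finitely presented as an inverse semigroup if and only if every class of its minimum group congruence has finitely many maximal elements, and that this condition is decidable. This solves a problem of Oliveira and Silva. By a different argument, it is also decidable whether a finitely generated plain subsemigroup is finitely presented as a semigroup. Finally, we solve the homomorphism and isomorphism problems for finitely generated inverse subsemigroups. In particular one can decide whether such a semigroup is free, which answers a question of Cho and Ru\v{s}kuc.
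\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose we are given finitely many elements of a free inverse semigroup. \emph{Can we decide whether the subsemigroup they generate is finitely presented?} And, given a second collection of elements: \emph{Can we decide whether the two subsemigroups are isomorphic?}

For subgroups of free groups the Nielsen--Schreier theorem makes the first question trivial and reduces the second to a computation of ranks. Free inverse semigroups have no such theorem. Moreover, each question has two readings. We may consider \emph{inverse subsemigroups}, which are closed under multiplication and inversion, together with inverse semigroup presentations. Or we may consider \emph{plain subsemigroups}, closed only under multiplication, together with semigroup presentations. We write $\FI(A)$ for the free inverse semigroup on a finite non-empty set $A$, and also $\FI_n$ when $|A|=n$.

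For inverse subsemigroups, the answer to the first question is known in rank one:

\begin{thm}[\cite{OS}]
\label{thm:OS}
All finitely generated inverse subsemigroups of $\FI_1$ have finite inverse semigroup presentations. \qed
\end{thm}

Oliveira and Silva also showed that this fails in higher rank \cite[Example 6.1]{OS}, and asked whether finite presentability is decidable for finitely generated inverse subsemigroups of $\FI_n$ with $n\geq 2$ \cite[Problem 6.2]{OS}. The problem was raised again by Cho and Ru\v{s}kuc \cite[Question 5.2]{CR1}. Our first theorem solves it. Maximality in the statement refers to the natural partial order.

\begin{mainthm}
\label{thm:A}
A finitely generated inverse subsemigroup $S$ of a free inverse semigroup is finitely presented as an inverse semigroup if and only if every class of the minimum group congruence on $S$ has finitely many maximal elements. There is an algorithm which decides from a finite generating set whether this is so, and in that case computes a finite presentation.
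\end{mainthm}

Semigroup presentations behave quite differently. Schein \cite{Schein} proved that not even $\FI_1$ is finitely presented as a semigroup, and Cho and Ru\v{s}kuc extended his result to a classification in rank one:

\begin{thm}[\cite{CR2}]
\label{thm:CR}
A finitely generated plain subsemigroup of $\FI_1$ has a finite semigroup presentation precisely when its set of idempotents is finite. \qed
\end{thm}

This criterion cannot hold in higher rank. The free semigroup $A^+$ lies in $\FI(A)$ and has no idempotents, but for $|A|\geq 2$ it has finitely generated subsemigroups which are not finitely presented. The analysis of finite presentability inside $A^+$ goes back to Markov \cite{Markov}; see also \cite{CHK}. Our second theorem covers all of $\FI(A)$.

\begin{mainthm}
\label{thm:B}
There is an algorithm which decides whether a finitely generated plain subsemigroup $S$ of a free inverse semigroup is finitely presented as a semigroup, and in that case computes a finite presentation. If $S$ is finitely presented, then it has finitely many idempotents.
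\end{mainthm}

Our second opening question is the latter of the following two problems.
\medskip

\noindent\textbf{Homomorphism problem:} Given generators $s_1,\dots,s_n$ of $S$ and elements $t_1,\dots,t_n$ of a free inverse semigroup, does $s_i\mapsto t_i$ extend to a homomorphism defined on $S$?
\smallskip

\noindent\textbf{Isomorphism problem:} Given finite generating sets of $S$ and $S'$, is $S\cong S'$?
\medskip

Oliveira and Silva \cite{OS} deduced from their finite presentations that both are decidable for inverse subsemigroups of $\FI_1$. In higher rank finite presentations are not available. There Reilly \cite{Reilly} determined when a given set freely generates an inverse subsemigroup, and Cho and Ru\v{s}kuc \cite[Section 5]{CR1} asked whether freeness of a finitely generated inverse subsemigroup is decidable. We prove:

\begin{mainthm}
\label{thm:C}
The homomorphism and isomorphism problems are decidable for finitely generated inverse subsemigroups of free inverse semigroups, and for finitely generated plain subsemigroups of $\FI_1$. It is decidable whether a finitely generated inverse subsemigroup of a free inverse semigroup is itself a free inverse semigroup.
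\end{mainthm}

The ambient alphabets may be taken as part of the input. Our algorithms rest on Rabin's tree theorem \cite{Rabin}, which was brought into inverse semigroup theory by Margolis and Meakin \cite{MM} and used further by Lohrey and Ondrusch \cite{LO}. That theorem does not apply to finite presentability directly, because a derivation from defining relations may involve any number of words. The main work is to replace finite presentability by conditions on a bounded number of subsets of the free group.

We set up notation and the logical tools in Section~\ref{sec:prelim}. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:inverse}, \ref{sec:plain} and \ref{sec:iso} respectively, and these three sections are independent of one another. Section~\ref{sec:remarks} lists some problems that remain.

\section{Preliminaries}
\label{sec:prelim}

General facts about inverse semigroups can be found in \cite{Lawson}. Homomorphisms of semigroups and groups are written on the right.

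\subsection{Free inverse semigroups}
Let $F$ be the free group on $A$, identified with the vertex set of its Cayley tree. We write $d$ for the distance in this tree and $B_r(g)$ for the closed ball of radius $r$ about $g$. By Munn's theorem \cite{Munn}, the free inverse monoid $\FIM(A)$ consists of the pairs $(U,g)$, where $U$ is a finite connected subset of $F$ containing $1$ and $g$, with operations
\[
(U,g)(V,h)=(U\cup gV,\,gh),\qquad (U,g)^{-1}=(g^{-1}U,\,g^{-1}).
\]
Removing the identity $(\{1\},1)$ leaves $\FI(A)$.

For $s=(U,g)$ put $T(s):=U$ and $s\sigma:=g$. Then $\sigma$ is a homomorphism onto $F$, and $s$ is idempotent if and only if $s\sigma=1$. The natural partial order is given by
\[
s\leq t\iff s\sigma=t\sigma\text{ and }T(s)\supseteq T(t).
\]
The \emph{norm} $\norm{s}$ is the diameter of $T(s)$. There are finitely many elements of each norm, and
\begin{equation}
\label{eq:norm}
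\max(\norm{s},\norm{t})\leq\norm{st}\leq\norm{s}+\norm{t}.
\end{equation}

\subsection{Generators and relations}
Throughout, $X$ is a finite non-empty alphabet and $\pi\colon X^\ast\to\FIM(A)$ is a monoid homomorphism with $X\pi\subseteq\FI(A)$. We put $S:=X^+\pi$ and $S^1:=X^\ast\pi$. For $w\in X^\ast$ we abbreviate $T(w\pi)$, $w\pi\sigma$ and $\norm{w\pi}$ to $T(w)$, $\ov{w}$ and $\norm{w}$, and we let
\[
\ell:=\max\{\norm{x}:x\in X\}\geq 1.
\]
In the \emph{inverse setting} we assume in addition that $X=Y\sqcup Y^{-1}$ and that $y^{-1}\pi=(y\pi)^{-1}$ for $y\in Y$. Then $S$ is the inverse subsemigroup generated by $Y\pi$.

For $k\geq\ell$ define
\[
R_k:=\{(u,v)\in X^+\times X^+: u\pi=v\pi,\ \norm{u}\leq k\}.
\]

\begin{lem}
\label{lem:Rk}
One can compute a finite subset of $R_k$ generating the same congruence on $X^+$ as $R_k$. Hence $S$ is finitely presented as a semigroup if and only if it is defined by $\langle X\mid R_k\rangle$ for some $k\geq\ell$. In the inverse setting, $S$ is finitely presented as an inverse semigroup if and only if it is defined by $\Inv\langle Y\mid R_k\rangle$ for some $k\geq\ell$.
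\end{lem}

\begin{proof}
By \eqref{eq:norm}, the words of norm at most $k$ are closed under taking prefixes. So a breadth-first search lists the elements $s\in S$ of norm at most $k$, each with a representing word $w_s$. Take the relations $(x,w_{x\pi})$ for $x\in X$, and $(w_sx,w_{s(x\pi)})$ whenever $\norm{s(x\pi)}\leq k$. By induction on length, they transform every $u\in X^+$ of norm at most $k$ into $w_{u\pi}$. This proves the first assertion. The others follow, since finite presentability does not depend on the finite generating set, and every finite set of relations of $S$ lies in some $R_k$.
\end{proof}

\subsection{The tile graph}
Let $\CC$ be the directed graph with vertex set $F$ which has, for all $g\in F$ and $x\in X$, an edge $(g,x)$ from $g$ to $g\ov{x}$ labelled $x$. The \emph{tile} of this edge is the set $gT(x)$. It contains both ends of the edge, and its diameter is between $1$ and $\ell$. Left multiplication by an element of $F$ is an automorphism of $\CC$ which respects labels and tiles.

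The path starting at $p$ with label $w\in X^+$ ends at $p\ov{w}$, and the union of its tiles is $pT(w)$. For a finite set $U\subseteq F$, let $\CC[U]$ be the subgraph with vertex set $U$ whose edges are those with tile contained in $U$. Allowing empty paths, for all $w\in X^\ast$ we have
\begin{equation}
\label{eq:read}
w\text{ labels a path in }\CC[U]\text{ starting at }p\iff pT(w)\subseteq U.
\end{equation}

\subsection{Monadic second-order logic}
We regard $F$ as a structure with the constant $1$ and the maps $g\mapsto ga$ for $a\in A\cup A^{-1}$. Formulas may quantify over elements, over subsets, and over finite subsets. The following is a standard form of Rabin's theorem, obtained by identifying $F$ with the set of reduced words.

\begin{thm}[\cite{Rabin}; see also \cite{MM}]
\label{thm:Rabin}
Given $A$ and a monadic second-order sentence, it is decidable whether the sentence holds in $F$. \qed
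\end{thm}

By \emph{definable} we always mean definable by a formula which can be computed from the data at hand. Right multiplication by a fixed element is definable, and so is the relation $d(p,q)\leq r$ for fixed $r$. A finite set $P$ of edges of $\CC$ is encoded by the sets $\{g:(g,x)\in P\}$ for $x\in X$. The argument for (ii) below is adapted from \cite{LO}.

\begin{lem}
\label{lem:definable}
The following relations between elements $p,q\in F$, finite sets $U\subseteq F$ and finite sets $P$ of edges are definable:
\begin{romanlist}
\item $\CC[U]$ contains a path from $p$ to $q$;
\item $P$ is the set of edges of some path from $p$ to $q$;
\item the relation $\El(U,p,q)$, which says that $U=pT(s)$ and $q=p(s\sigma)$ for some $s\in S^1$.
\end{romanlist}
\end{lem}

\begin{proof}
Write $p\to_P q$ if there is a path from $p$ to $q$ using only edges of $P$. This holds exactly when every finite set which contains $p$ and is closed under following edges of $P$ contains $q$. So $\to_P$ is definable. The edge set of $\CC[U]$ is definable from $U$, and (i) follows.

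For $e,f\in P$ write $e\preceq f$ if $e=f$ or there is a path in $P$ from the target of $e$ to the source of $f$. This is a preorder. We claim that (ii) holds if and only if $p\to_Pq$, every end $g$ of an edge of $P$ satisfies $p\to_Pg\to_Pq$, and $\preceq$ is total. Necessity is clear. For sufficiency, list the edges of $P$ in $\preceq$-increasing order, and join $p$, these edges and $q$ consecutively by paths in $P$.

Finally, $\El(U,p,q)$ holds if and only if $U$ is the union of $\{p\}$ and the tiles of some $P$ as in (ii).
\end{proof}

\section{Finite presentability of inverse subsemigroups}
\label{sec:inverse}

This section takes place in the inverse setting. For $g\in F$ let
\[
S_g:=\{s\in S:s\sigma=g\}.
\]
Any $s,t\in S_g$ have the common lower bound $ss^{-1}t$ in $S$. So the non-empty sets $S_g$ are the classes of the minimum group congruence on $S$. Since the sets $T(s)$ are finite, every element of $S_g$ lies below a maximal one. We shall prove the following characterisation, in which the third condition is the one that leads to an algorithm.

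\begin{thm}
\label{thm:inverse}
The following are equivalent:
\begin{romanlist}
\item $S$ is finitely presented as an inverse semigroup;
\item $S_g$ has finitely many maximal elements for every $g\in F$;
\item $S_g$ has finitely many maximal elements for every $g\in B_{2\ell+1}(1)$.
\end{romanlist}
\end{thm}

\subsection{Maximal elements and short paths}
We first translate the condition on maximal elements into geometry. Condition (ii) in the next lemma, required for all $g$, is a form of the uniformly bounded group distortion studied by Kambites and Szak\'acs \cite{KS}, and the lemma belongs to that circle of ideas.

\begin{lem}
\label{lem:short}
For $g\in F$ the following are equivalent:
\begin{romanlist}
\item $S_g$ has finitely many maximal elements;
\item there is an integer $c\geq1$ such that, for every finite $U\subseteq F$, if $\CC[U]$ contains a path from $1$ to $g$ then it contains one of length at most $c$;
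\item there is a finite $K\subseteq F$ such that, for every finite $U\subseteq F$, if $\CC[U]$ contains a path from $1$ to $g$ then so does $\CC[U\cap K]$.
\end{romanlist}
\end{lem}

\begin{proof}
If $g=1$ then (ii) and (iii) hold because of the empty path, and (i) holds because every idempotent of $S$ lies below $(xx^{-1})\pi$ for some $x\in X$. Let $g\neq1$. By \eqref{eq:read}, the labels of paths from $1$ to $g$ in $\CC[U]$ are the words $w$ with $w\pi\in S_g$ and $T(w)\subseteq U$.

If (i) holds, choose a word for each maximal element of $S_g$; any positive upper bound $c$ for their lengths satisfies (ii). If (ii) holds, then $K=B_{c\ell}(1)$ satisfies (iii). Suppose (iii) holds, and let $s$ be maximal in $S_g$. Taking $U=T(s)$ we obtain $t\in S_g$ with $T(t)\subseteq T(s)\cap K$. Maximality gives $t=s$, so $T(s)\subseteq K$. This proves (i).
\end{proof}

The edges $(g,x)$ and $(g\ov{x},x^{-1})$ have the same tile. So paths in $\CC[U]$ can be reversed, and we may speak of the components of $\CC[U]$.

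\begin{lem}
\label{lem:linear}
Suppose that $c$ satisfies Lemma~\ref{lem:short}\textup{(ii)} for all $g\in B_{2\ell+1}(1)$. Then, for every finite $U\subseteq F$, any two vertices $p,q$ in the same component of $\CC[U]$ are joined in $\CC[U]$ by a path of length at most $c\,d(p,q)$.
\end{lem}

\begin{proof}
Assume $p\neq q$ and take a path from $p$ to $q$ in $\CC[U]$. The union of its tiles is connected, so it contains the geodesic $p=g_0,g_1,\dots,g_n=q$ of the Cayley tree. Hence each $g_i$ is within distance $\ell$ of a vertex $p_i$ of the path, and we may take $p_0=p$ and $p_n=q$. Now $d(p_i,p_{i+1})\leq2\ell+1$. Applying the hypothesis to $p_i^{-1}p_{i+1}$ and $p_i^{-1}U$, we can join $p_i$ to $p_{i+1}$ in $\CC[U]$ by a path of length at most $c$.
\end{proof}

\subsection{Proof of the characterisation}
Following Stephen \cite{Stephen}, we study presentations through labelled graphs. An \emph{inverse graph} is a directed $X$-labelled graph $\Omega$ with at most one edge of any given source and label, and in which there is an $x$-edge from $p$ to $q$ exactly when there is an $x^{-1}$-edge from $q$ to $p$. Each word $w$ acts on the vertices as a partial bijection $\omega\mapsto\omega\cdot w$. We say that $\Omega$ \emph{satisfies} a relation $(u,v)$ if $u$ and $v$ act in the same way. By the Wagner--Preston theorem, a relation holds in $\Inv\langle Y\mid R\rangle$ if and only if it is satisfied by every inverse graph satisfying $R$. A \emph{morphism} of inverse graphs is a map of vertices which preserves labelled edges.

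By \eqref{eq:read}, every component of $\CC[U]$ is an inverse graph which satisfies all relations of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
(i) $\Rightarrow$ (ii). Suppose that $S$ is defined by $\Inv\langle Y\mid R_k\rangle$. Let $g\neq1$ with $S_g\neq\emptyset$, and fix $t\in X^+$ with $\ov{t}=g$. We show that
\[
K:=B_{\norm{t}+k}(1)
\]
satisfies Lemma~\ref{lem:short}(iii).

Let $w$ label a path from $1$ to $g$ in $\CC[U]$. Put $V:=(U\cap K)\cup T(t)$. As $T(t)\subseteq K$, we have $U\cap V=U\cap K$. Let $\Gamma$, $\Lambda$ and $\Theta$ be the components of $1$ in $\CC[U]$, $\CC[V]$ and $\CC[U\cap K]$ respectively. Then $\Theta$ is a subgraph of both $\Gamma$ and $\Lambda$. Form a graph $\Omega$ from \emph{disjoint} copies of $\Gamma$ and $\Lambda$ by identifying the two copies of $\Theta$, and nothing else.

\begin{claim}
\label{cl:glue}
The graph $\Omega$ is an inverse graph satisfying $R_k$.
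\end{claim}

\begin{proof}
If an edge of $\CC$ with source in $\Theta$ belongs to both $\Gamma$ and $\Lambda$, then its tile lies in $U\cap V=U\cap K$. So it belongs to $\Theta$, and its two copies have been identified. Hence $\Omega$ is an inverse graph.

Consider a path in $\Omega$, with label $u$, which lies neither in the copy of $\Gamma$ nor in the copy of $\Lambda$. It contains an edge $e$ of $\Gamma\setminus\Theta$ and an edge $f$ of $\Lambda\setminus\Theta$ with only edges of $\Theta$, possibly none, between them. Each of $e$ and $f$ has an end in $\Theta$, so neither of their tiles is contained in $U\cap K$. Thus the tile of $e$ contains a point outside $K$, and the tile of $f$ contains a point of $T(t)\subseteq B_{\norm{t}}(1)$. Therefore $\norm{u}>k$.

Consequently, a path labelled by one side of a relation from $R_k$ lies in one of the two copies. That copy satisfies the relation, so the other side labels a path with the same ends.
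\end{proof}

By Claim~\ref{cl:glue} and the choice of $k$, the graph $\Omega$ satisfies all relations of $S$, including $(tt^{-1}w,\,ww^{-1}t)$. Both $1\cdot w$ and $1\cdot t$ are defined in $\Omega$, so they are equal. But $1\cdot w$ is the copy of $g$ in $\Gamma$, and $1\cdot t$ is the copy of $g$ in $\Lambda$. Hence $g$ is a vertex of $\Theta$, as required.

\smallskip
(ii) $\Rightarrow$ (iii) is immediate.

\smallskip
(iii) $\Rightarrow$ (i). Choose $c$ as in Lemma~\ref{lem:linear}, and put
\begin{equation}
\label{eq:constants}
r:=(c\ell+2)\ell,\qquad r':=cr\ell,\qquad k:=2\ell\bigl(c(r'+\ell)+1\bigr).
\end{equation}
Let $\Omega$ be any inverse graph satisfying $R_k$. By Lemma~\ref{lem:Rk}, it suffices to show that $\Omega$ satisfies all relations of $S$.

For $w\in X^\ast$ let $\Gamma(w)$ be the component of $1$ in $\CC[T(w)]$. Call $w$ \emph{good} if, for every vertex $\omega$ of $\Omega$ such that $\omega\cdot w$ is defined, there is a morphism $\varphi\colon\Gamma(w)\to\Omega$ with $\varphi(1)=\omega$. In that situation, any $w'$ with $w'\pi=w\pi$ labels a path from $1$ to $\ov{w}$ in $\Gamma(w)$, and so $\omega\cdot w'=\varphi(\ov{w})=\omega\cdot w$. It is therefore enough to prove that all words are good.

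\begin{claim}
\label{cl:small}
Every word $w$ with $\norm{w}\leq k$ is good.
\end{claim}

\begin{proof}
If $w$ is empty then $\Gamma(w)$ is a single vertex without edges. Let $w$ be non-empty, suppose $\omega\cdot w$ is defined, and let $u$ and $u'$ label paths from $1$ in $\Gamma(w)$. Then $T(u),T(u')\subseteq T(w)$. So $(ww^{-1}uu^{-1},\,ww^{-1})\in R_k$, which shows that $\omega\cdot u$ is defined. If $\ov{u}=\ov{u'}$, then $(ww^{-1}u,\,ww^{-1}u')\in R_k$, which shows that $\omega\cdot u=\omega\cdot u'$. Hence $\ov{u}\mapsto\omega\cdot u$ is a well-defined morphism.
\end{proof}

We now use induction on length. Let $w$ be good, let $x\in X$, and suppose $\omega\cdot wx$ is defined. Write $\Gamma:=\Gamma(w)$, $\Gamma':=\Gamma(wx)$ and $v:=\ov{w}$, and let $\varphi\colon\Gamma\to\Omega$ be a morphism with $\varphi(1)=\omega$. We extend $\varphi$ to $\Gamma'$. Call an edge \emph{new} if it belongs to $\Gamma'$ but not to $\Gamma$.

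\begin{claim}
\label{cl:new}
The tile of every new edge lies in $B_r(v)$.
\end{claim}

\begin{proof}
Let $e$ be a new edge, with source $p\in T(wx)$. The point $p$ lies in the tile of some edge of the path from $1$ labelled $wx$. The source $q$ of that edge is a vertex of $\Gamma$, and $d(p,q)\leq\ell$. By Lemma~\ref{lem:linear}, there is a path in $\Gamma'$ of length at most $c\ell+1$ which starts at $q$ and has last edge $e$. The first new edge on this path has its source in $\Gamma$, so its tile is not contained in $T(w)$. That tile therefore meets $vT(x)\subseteq B_\ell(v)$. The union of the tiles of the path has diameter at most $(c\ell+1)\ell$, so it lies in $B_r(v)$.
\end{proof}

Let $e$ be an edge of $\Gamma$ whose tile meets $B_{r'}(v)$. By Lemma~\ref{lem:linear}, there is a path in $\Gamma$ of length at most $c(r'+\ell)+1$ which starts at $v$ and has last edge $e$; let $u_e$ be its label. Let $u$ be the product of the words $u_eu_e^{-1}$ over all such $e$. Then $u$ labels a closed path at $v$ in $\Gamma$, and this path visits every vertex of $\Gamma$ in $B_r(v)$. Every point of $T(wx)$ lies in $vT(x)$ or in the tile of an edge of $\Gamma$, so
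\begin{equation}
\label{eq:local}
T(wx)\cap B_{r'}(v)\subseteq vT(ux)\subseteq B_{k/2}(v).
\end{equation}
In particular $ux$ is good, by Claim~\ref{cl:small}. Also $\varphi(v)\cdot ux=\varphi(v)\cdot x=\omega\cdot wx$ is defined. Translating by $v$, we obtain a morphism $\psi\colon\Lambda\to\Omega$ with $\psi(v)=\varphi(v)$, where $\Lambda$ is the component of $v$ in $\CC[vT(ux)]$.

Every new edge $e$ belongs to $\Lambda$. Indeed, by Claim~\ref{cl:new} and Lemma~\ref{lem:linear}, $v$ is joined to the source of $e$ by a path in $\Gamma'$ of length at most $cr$. The tiles of this path and of $e$ lie in $T(wx)\cap B_{r'}(v)$, and \eqref{eq:local} applies.

The morphisms $\varphi$ and $\psi$ agree along the closed path labelled $u$, since they agree at its first vertex. Hence they agree at all vertices of $\Gamma$ in $B_r(v)$, and so at all vertices of $\Gamma$ which are ends of new edges. Every vertex of $\Gamma'$ outside $\Gamma$ is an end of a new edge. Thus using $\varphi$ on $\Gamma$ and $\psi$ on the new edges defines a morphism $\Gamma'\to\Omega$. So $wx$ is good, and the induction is complete.
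\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The characterisation is part of Theorem~\ref{thm:inverse}. For each of the finitely many $g\in B_{2\ell+1}(1)$, condition (iii) of Lemma~\ref{lem:short} is a monadic second-order sentence, by Lemma~\ref{lem:definable}(i). We decide these sentences by Theorem~\ref{thm:Rabin}; all are true exactly when $S$ is finitely presented. In that case, we test condition (ii) of Lemma~\ref{lem:short} in the same way for $c=1,2,\dots$, until we find $c$ which works for all these $g$. Then $S$ is defined by $\Inv\langle Y\mid R_k\rangle$ with $k$ as in \eqref{eq:constants}, and Lemma~\ref{lem:Rk} supplies a finite presentation.
\end{proof}

\begin{rmk}
When $A=\{a\}$, the sets $T(s)$ are intervals $\{a^{-i},\dots,a^j\}$. The maximal elements of $S_g$ then correspond to an antichain of pairs $(i,j)$ of non-negative integers, which is finite by Dickson's lemma. So Theorem~\ref{thm:OS} is a special case of Theorem~\ref{thm:A}.
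\end{rmk}

\begin{ex}
Let $S$ be the inverse subsemigroup of $\FI(\{a,b\})$ generated by $y=bb^{-1}a$ and $z=a^2$. For $n\geq1$, the element $s_n=z^nyz^{-n}$ belongs to $S_a$, and
\[
T(s_n)=\{1,a,\dots,a^{2n+1}\}\cup\{a^{2n}b\}.
\]
Suppose $s_n\leq t\in S$. Since $t\sigma=a$, any expression for $t$ involves $y^{\pm1}$. So $T(t)$ contains $\{a^i,a^{i+1},a^ib\}$ for some $i$, and $T(t)\subseteq T(s_n)$ forces $i=2n$. As $T(t)$ is connected and contains $1$, we get $t=s_n$. Thus every $s_n$ is maximal in $S_a$, and $S$ is not finitely presented.
\end{ex}

\section{Finite presentability of plain subsemigroups}
\label{sec:plain}

We now drop the inverse setting, and all presentations are semigroup presentations.

A \emph{factorisation} of $s\in S$ is a pair $(s_1,s_2)\in S^1\times S^1$ with $s=s_1s_2$. We identify it with the triple $(U_1,v,U_2)$, where
\[
v:=s_1\sigma,\qquad U_1:=T(s_1),\qquad U_2:=vT(s_2),
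\]
and call $v$ its \emph{pivot}. Note that $U_1\cup U_2=T(s)$. A \emph{cut} $w=w_1w_2$ of a word representing $s$ gives the factorisation $(w_1\pi,w_2\pi)$, and every factorisation arises from a cut of some word.

\begin{defn}
Let $r\geq0$ be an integer. We say that $S$ is \emph{$r$-rigid} if, whenever $(U_1,v,U_2)$ and $(U_1',v,U_2')$ are factorisations of the same element with the same pivot, we have
\[
U_i\setminus B_r(v)=U_i'\setminus B_r(v)\qquad(i=1,2).
\]
\end{defn}

\begin{defn}
A factorisation $(s_1,s_2)$, or a cut which gives it, is \emph{$r$-proper} if $\norm{s_1}>2r$ and $\norm{s_2}>2r$. Let $\Delta_r(s)$ be the undirected graph whose vertices are the $r$-proper factorisations of $s$, two of them being adjacent if they have the form $(s_1,s_2s_3)$ and $(s_1s_2,s_3)$ with $s_1,s_2,s_3\in S^1$. We count the empty graph as connected.
\end{defn}

Thus two vertices are adjacent when they come from cuts of a single word. The characterisation which underlies Theorem~\ref{thm:B} is the following.

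\begin{thm}
\label{thm:plain}
Let $S$ be a finitely generated subsemigroup of $\FI(A)$.
\begin{romanlist}
\item If $S$ is finitely presented, then $S$ is $r$-rigid for some $r$.
\item If $S$ is $r$-rigid, then $S$ is finitely presented if and only if $\Delta_r(s)$ is connected for all but finitely many $s\in S$.
\end{romanlist}
\end{thm}

Part (ii) adapts the classical idea, used for subsemigroups of free semigroups since \cite{Markov}, of looking for relations which do not decompose into shorter ones. In a free semigroup a factorisation is determined by its pivot. In $\FI(A)$ it involves two subsets of $F$, so connectedness of $\Delta_r(s)$ is a statement about families of sets, to which Theorem~\ref{thm:Rabin} does not apply. Part (i) will remove this obstacle.

\subsection{Rigidity}

\begin{lem}
\label{lem:idem}
If $S$ is $r$-rigid, then every idempotent of $S$ has norm at most $2r$.
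\end{lem}

\begin{proof}
The factorisations $(e,1)$ and $(1,e)$ of an idempotent $e$ both have pivot $1$. Hence $T(e)\subseteq B_r(1)$.
\end{proof}

For the rest of this subsection, assume that $S$ is defined by $\langle X\mid R_k\rangle$, where $k\geq\ell$. We construct an invariant which records the order in which a path covers distant parts of $F$.

Call a pair $(N,Z)$ of subsets of $F$ \emph{separated} if $d(y,z)>k$ for all $y\in N$ and $z\in Z$. The finite subsets of $N$ form a monoid under union, as do those of $Z$. Let $M$ be the monoid free product of the two. Each element of $M$ has a unique \emph{normal form}
\begin{equation}
\label{eq:nf}
N_0Z_1N_1\cdots Z_nN_n\qquad(n\geq0),
\end{equation}
where $N_i\subseteq N$, $Z_i\subseteq Z$, and only $N_0$ and $N_n$ may be empty. We call $n$ its \emph{weight}.

A set $W\subseteq F$ of diameter at most $k$ meets at most one of $N$ and $Z$, so it determines an element $[W]:=W\cap(N\cup Z)$ of $M$. The \emph{trace} of a path in $\CC$ with successive tiles $W_1,\dots,W_m$ is the product $[W_1]\cdots[W_m]\in M$. The trace of a word is that of the path from $1$ which it labels.

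\begin{lem}
\label{lem:trace}
Let $(N,Z)$ be separated and let $s\in S$.
\begin{romanlist}
\item All words representing $s$ have the same trace.
\item If two paths are concatenated at a vertex $v\in N$, then the weights of their traces add.
\item Let \eqref{eq:nf} be the trace in \textup{(i)}. Let $w=w_1w_2$ be a cut giving a factorisation $(U_1,v,U_2)$ of $s$ with $v\in N$, and let $j$ be the weight of the trace of $w_1$. Then
\begin{gather}
U_1\cap Z=Z_1\cup\dots\cup Z_j,\qquad U_2\cap Z=Z_{j+1}\cup\dots\cup Z_n,\label{eq:far}\\
N_i\subseteq U_1\text{ for }i<j,\qquad N_i\subseteq U_2\text{ for }i>j.\label{eq:near}
\end{gather}
\end{romanlist}
\end{lem}

\begin{proof}
(i) If $u\in X^+$ and $\norm{u}\leq k$, then $pT(u)$ meets at most one of $N$ and $Z$, so the path from $p$ labelled $u$ has trace $[pT(u)]$. This trace and the end of the path depend only on $p$ and $u\pi$. Hence applying a relation from $R_k$ does not change the trace of a word.

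(ii) We may assume that both paths are non-empty. The last tile of the first path and the first tile of the second contain $v$. So when the two normal forms are multiplied, the two adjacent subsets of $N$ merge into a non-empty set, and nothing else changes.

(iii) By the proof of (ii), the two parts of the path labelled $w$ have traces $N_0Z_1\cdots Z_jN'$ and $N''Z_{j+1}\cdots Z_nN_n$, where $N'\cup N''=N_j$. For $j=0$ the first expression is just $N'$, and for $j=n$ the second is just $N''$. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}\textup{(i)}]
With $k$ as above, we show that $S$ is $3k$-rigid. Let the cuts $w=w_1w_2$ and $w'=w_1'w_2'$ give factorisations $(U_1,v,U_2)$ and $(U_1',v,U_2')$ of $s$. We shall use three separated pairs.

First take $N=B_{2k}(v)$ and $Z=F\setminus B_{3k}(v)$. Let \eqref{eq:nf} be the common trace of $w$ and $w'$, and let $j$ and $j'$ be the weights of the traces of $w_1$ and $w_1'$. If $j=j'$, then \eqref{eq:far} gives the desired conclusion. So suppose, by symmetry, that $j<j'$.

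By Lemma~\ref{lem:trace}(ii), the traces of $w_1'w_2$ and $w_1w_2'$ have weights $j'+n-j$ and $j+n-j'$. Neither equals $n$, so neither word represents $s$. Both words have image $s\sigma$ in $F$. Hence $U_1'\cup U_2$ and $U_1\cup U_2'$ are proper subsets of $T(s)$, and we can choose
\[
y\in T(s)\setminus(U_1'\cup U_2),\qquad z\in T(s)\setminus(U_1\cup U_2').
\]
Then $y\in U_1\setminus U_1'$ and $z\in U_1'\setminus U_1$. If $y\in N$, then $y\in N_i$ for some $i$, and \eqref{eq:near} for the two cuts gives $j'\leq i\leq j$, which is impossible. Thus $d(y,v)>2k$.

Along the path labelled $w$, the point $y$ is covered only by tiles before the cut, and $z$ only by tiles after it. Along the path labelled $w'$ the opposite is true. If the pair $(\{y\},\{z\})$ were separated, then $w$ and $w'$ would have the distinct traces $\{y\}\{z\}$ and $\{z\}\{y\}$ with respect to it, contrary to Lemma~\ref{lem:trace}(i). So $d(y,z)\leq k$, and therefore $d(z,v)>k$.

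Finally, apply \eqref{eq:far} to the separated pair $(\{v\},\,F\setminus B_k(v))$. It shows that one of the sets $U_1\setminus B_k(v)$ and $U_1'\setminus B_k(v)$ contains the other. But $y$ belongs only to the first, and $z$ only to the second. This contradiction completes the proof.
\end{proof}

\subsection{The graph of factorisations}
In this subsection $S$ is $r$-rigid, and `proper' means `$r$-proper'. We say that $t\in S$ \emph{divides} $s$ if $s\in S^1tS^1$. By \eqref{eq:norm}, every element has finitely many divisors.

\begin{lem}
\label{lem:cut}
Every word $w$ with $\norm{w}>4r+\ell$ has a proper cut.
\end{lem}

\begin{proof}
Write $w=w_1w_2$, where $w_1$ is the shortest prefix of norm greater than $2r$. By \eqref{eq:norm} we have $\norm{w_1}\leq2r+\ell$, and hence $\norm{w_2}>2r$.
\end{proof}

\begin{lem}
\label{lem:fewer}
If $(s_1,s_2)$ is a proper factorisation of $s$, then $s_1$ and $s_2$ each have fewer divisors than $s$.
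\end{lem}

\begin{proof}
It suffices to show that $s$ divides neither $s_1$ nor $s_2$. Note that if $W\subseteq F$ is finite and non-empty and $gW\subseteq W$, then $g=1$, since $F$ is torsion-free.

Suppose $s_1=t s_1s_2t'$ with $t,t'\in S^1$. Then $(t\sigma)T(s_1)\subseteq T(s_1)$, so $t\sigma=1$, and hence $(s_2t')\sigma=1$. Suppose instead that $s_2=ts_1s_2t'$. Then $((ts_1)\sigma)T(s_2)\subseteq T(s_2)$, so $(ts_1)\sigma=1$. In either case $S$ has an idempotent of norm greater than $2r$, contradicting Lemma~\ref{lem:idem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}\textup{(ii)}]
($\Rightarrow$) Let $S$ be defined by $\langle X\mid R_k\rangle$, and let $\norm{s}>2(4r+\ell)+k$. Each word $w$ representing $s$ has a proper cut, by Lemma~\ref{lem:cut}. All its proper cuts give vertices in one component of $\Delta_r(s)$, which we call the component of $w$. Every component arises in this way.

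Suppose $w=\alpha u\beta$ and $w'=\alpha u'\beta$ represent $s$, where $\alpha,\beta\in X^\ast$ and $(u,u')\in R_k$. By \eqref{eq:norm}, one of $\alpha$ and $\beta$ has norm greater than $4r+\ell$, and so has a proper cut. Cutting $w$ and $w'$ at that place gives the same proper factorisation of $s$. So $w$ and $w'$ have the same component. Any two words representing $s$ are linked by a sequence of such steps, and hence $\Delta_r(s)$ is connected.

($\Leftarrow$) Choose $k\geq4r+\ell$ such that $\Delta_r(s)$ is connected whenever $\norm{s}>k$. Let $\sim$ be the congruence generated by $R_k$. We prove, by induction on the number of divisors of $s$, that all words representing $s$ are $\sim$-equivalent. If $\norm{s}\leq k$, this holds by the definition of $R_k$.

Let $\norm{s}>k$. For a vertex $(s_1,s_2)$ of $\Delta_r(s)$, all words $w_1w_2$ with $w_1\pi=s_1$ and $w_2\pi=s_2$ lie in a single $\sim$-class, by Lemma~\ref{lem:fewer} and induction. Adjacent vertices come from cuts of one word, so they determine the same class. As $\Delta_r(s)$ is connected, all vertices determine the same class. By Lemma~\ref{lem:cut}, it contains every word representing $s$.

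Thus $S$ is defined by $\langle X\mid R_k\rangle$, and Lemma~\ref{lem:Rk} applies.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The assertion about idempotents follows from Theorem~\ref{thm:plain}(i) and Lemma~\ref{lem:idem}. The algorithm has three steps. All set variables range over finite subsets of $F$, and all sentences are decided by Theorem~\ref{thm:Rabin}.

\smallskip
\noindent\textbf{Step 1:} \textit{Decide whether $S$ is $r$-rigid for some $r$.}
Let $\Phi(K)$ be the formula saying that, for all $p,q,U_1,U_2,U_1',U_2'$, the conditions
\[
\El(U_1,p,1),\quad \El(U_1',p,1),\quad \El(U_2,1,q),\quad \El(U_2',1,q),\quad U_1\cup U_2=U_1'\cup U_2'
\]
imply $U_i\setminus K=U_i'\setminus K$ for $i=1,2$. Translating the pivot to $1$, we see that $S$ is $r$-rigid if and only if $\Phi(B_r(1))$ holds. Every finite set lies in a ball, so such an $r$ exists if and only if the sentence $\exists K\,\Phi(K)$ is true. If it is false, then $S$ is not finitely presented, by Theorem~\ref{thm:plain}(i). Otherwise we find a suitable $r$ by testing $r=0,1,2,\dots$ in turn.

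\smallskip
\noindent\textbf{Step 2:} \textit{Define the set of $s\in S$ for which $\Delta_r(s)$ is disconnected.}
A triple $(U_1,v,U_2)$ is a vertex of $\Delta_r(s)$, where $s=(U,q)$, if and only if $\El(U_1,1,v)$ and $\El(U_2,v,q)$ hold, $U_1\cup U_2=U$, and both $U_1$ and $U_2$ have diameter greater than $2r$. Two vertices are adjacent if and only if, in some order, they have the form $(V_1,v,V_2\cup V_3)$ and $(V_1\cup V_2,v',V_3)$ with
\[
\El(V_1,1,v),\qquad \El(V_2,v,v'),\qquad \El(V_3,v',q).
\]
Both conditions are definable, by Lemma~\ref{lem:definable}.

The \emph{type} of a factorisation $(U_1,v,U_2)$ is the pair
\[
\bigl(v^{-1}U_1\cap B_r(1),\ v^{-1}U_2\cap B_r(1)\bigr).
\]
There are finitely many possible types, and having a given type is definable. By rigidity, a factorisation of $s$ is determined by its pivot and type. So any set $\mathcal{Q}$ of vertices of $\Delta_r(s)$ is encoded by a tuple of subsets $Q_\tau\subseteq U$, indexed by the types: $Q_\tau$ consists of the pivots of the members of $\mathcal{Q}$ of type $\tau$. A vertex of type $\tau$ belongs to $\mathcal{Q}$ if and only if its pivot belongs to $Q_\tau$. Conversely, by this rule every tuple defines a set of vertices.

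Now $\Delta_r(s)$ is disconnected if and only if some tuple defines a set which contains a vertex, omits a vertex, and is closed under adjacency. Together with $\El(U,1,q)$, this gives a formula $\Psi(U,q)$ defining the required set.

\smallskip
\noindent\textbf{Step 3:} \textit{Decide whether this set is finite.}
It is finite if and only if the sentence
\[
\exists K\ \forall U\ \forall q\ \bigl(\Psi(U,q)\Rightarrow U\subseteq K\bigr)
\]
is true. By Theorem~\ref{thm:plain}(ii), this decides whether $S$ is finitely presented. If it is, we find by successive tests some $k\geq4r+\ell$ such that $\Psi(U,q)$ implies that $U$ has diameter at most $k$. The proof of Theorem~\ref{thm:plain}(ii) shows that $\langle X\mid R_k\rangle$ defines $S$, and Lemma~\ref{lem:Rk} supplies a finite presentation.
\end{proof}

An example of a classical kind shows that rigidity alone is not enough.

\begin{ex}
Let $S=\langle a,ab,b^2,bc,c\rangle\subseteq\{a,b,c\}^+$. Like every subsemigroup of a free semigroup, $S$ is $0$-rigid. For each $n\geq0$, the element $s=ab^{2n+1}c$ has exactly two expressions in the generators, namely $a\cdot(b^2)^n\cdot bc$ and $ab\cdot(b^2)^n\cdot c$. The $0$-proper cuts of the first have pivots $ab^i$ with $i$ even, and those of the second have pivots $ab^i$ with $i$ odd. So $\Delta_0(s)$ has two components, and $S$ is not finitely presented.
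\end{ex}

\section{Homomorphism and isomorphism problems}
\label{sec:iso}

Let $\pi'\colon X^\ast\to\FIM(A')$ be a second homomorphism, with $X\pi'\subseteq\FI(A')$. We write $F'$ for the free group on $A'$, and $T'(w)$ for $T(w\pi')$. The assignment $x\pi\mapsto x\pi'$ extends to a homomorphism on $S$ if and only if $\ker\pi\subseteq\ker\pi'$.

Let $H$ be the subgroup of $F$ generated by $\{\ov{x}:x\in X\}$. We call $(\pi,\pi')$ \emph{compatible} if there is a homomorphism $\theta\colon H\to F'$ with $\ov{x}\theta=x\pi'\sigma$ for all $x\in X$. Nielsen's method \cite[Section I.2]{LS} computes a basis of $H$ in terms of the elements $\ov{x}$, decides membership in $H$, and expresses elements of $H$ in that basis. The values of $\theta$ on the basis are forced, and we can check whether they give the required value on each $\ov{x}$. Thus compatibility is decidable, and $\theta$ is computable when it exists.

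\subsection{Compatible pairs}
Since $\theta$ need not be injective, we need a decidability result which allows us to refer to its fibres. Consider a rooted directed graph with finitely many edge labels and finitely many unary predicates, in which every vertex is reachable from the root. Its \emph{unfolding} is the labelled tree of all finite paths from the root, in which a path satisfies the same predicates as its last vertex.

\begin{thm}[\cite{CW}]
\label{thm:CW}
From a monadic second-order sentence $\Phi$ one can compute a sentence $\Phi'$ such that a graph as above satisfies $\Phi'$ if and only if its unfolding satisfies $\Phi$. \qed
\end{thm}

\begin{lem}
\label{lem:fibres}
Let $\theta\colon H\to F'$ be a homomorphism and let $D\subseteq F'$ be finite. Equip $H$ with the constant $1$, the right multiplications by basis elements and their inverses, and the predicates $\{h\in H:h\theta=g\}$ for $g\in D$. The monadic second-order theory of this structure is decidable, uniformly in the data.
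\end{lem}

\begin{proof}
We may assume $H\neq\{1\}$. Let $\Sigma$ consist of the basis elements and their inverses. Consider the graph with vertex set $H\theta$, root $1$, an edge from $g$ to $g(b\theta)$ labelled $b$ for all $g\in H\theta$ and $b\in\Sigma$, and a predicate $\{g\}\cap H\theta$ for each $g\in D$. This graph is definable in $F'$, its vertex set being the set of points reachable from $1$ by such edges. By Theorems~\ref{thm:Rabin} and \ref{thm:CW}, the theory of its unfolding is decidable.

The unfolding is the tree $\Sigma^\ast$, in which the predicate for $g$ holds at the words that $\theta$ maps to $g$. Identify $H$ with the definable set of reduced words. Right multiplication by $b\in\Sigma$ appends $b$ or deletes a final $b^{-1}$, so it is definable. Finiteness of a set is definable in $\Sigma^\ast$, by K\"onig's lemma. Hence sentences about our structure translate into sentences about the unfolding.
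\end{proof}

\begin{prop}
\label{prop:kernel}
Given a compatible pair $(\pi,\pi')$, it is decidable whether $\ker\pi\subseteq\ker\pi'$.
\end{prop}

\begin{proof}
By compatibility, if $w\in X^+$ labels a path in $\CC$ from $p\in H$ with edge set $P$, then
\begin{equation}
\label{eq:second}
(p\theta)T'(w)=\bigcup_{(h,y)\in P}(h\theta)T'(y).
\end{equation}
We claim that $\ker\pi\not\subseteq\ker\pi'$ if and only if there are $x\in X$, $z\in T'(x)$, elements $p,q\in H$ and finite sets $P,Q\subseteq H\times X$ such that:
\begin{enumerate}[leftmargin=12mm,itemsep=1mm,label=\textup{(\alph*)}]
\item each of $P$ and $Q$ is the edge set of a path from $p$ to $q$, and $(1,x)\in P$;
\item the tiles of $P$ and the tiles of $Q$ have the same union;
\item no $(h,y)\in Q$ satisfies $z\in(h\theta)T'(y)$.
\end{enumerate}

Suppose these conditions hold, and let $u$ and $w$ be the labels of the paths in (a). Both are non-empty, and $u\pi=w\pi$, by (a) and (b). By \eqref{eq:second}, $z$ belongs to $(p\theta)T'(u)$ but not to $(p\theta)T'(w)$. Hence $u\pi'\neq w\pi'$.

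Conversely, suppose $u\pi=w\pi$ and $u\pi'\neq w\pi'$. Then $u$ and $w$ are non-empty, and $u\pi'\sigma=\ov{u}\theta=\ov{w}\theta=w\pi'\sigma$. So we may assume that some point of $T'(u)$ is not in $T'(w)$. By \eqref{eq:second}, it has the form $(h\theta)z$, where $(h,x)$ is an edge of the path from $1$ labelled $u$, and $z\in T'(x)$. The paths from $p=h^{-1}$ labelled $u$ and $w$ then satisfy (a)--(c). This proves the claim.

There are finitely many choices of $x$ and $z$. For each of them we express (a)--(c) in the structure of Lemma~\ref{lem:fibres}, with $D=\{zt^{-1}:y\in X,\ t\in T'(y)\}$. Condition (a) is expressed as in Lemma~\ref{lem:definable}(ii), and condition (c) by means of the predicates. Condition (b) says that for all $(h,y)\in P$ and $t\in T(y)$ there are $y_1\in X$ and $t_1\in T(y_1)$ with
\[
tt_1^{-1}\in H\quad\text{and}\quad(htt_1^{-1},y_1)\in Q,
\]
and likewise with $P$ and $Q$ interchanged. This involves only right multiplications by finitely many computable elements of $H$. So Lemma~\ref{lem:fibres} decides whether $p,q,P,Q$ exist.
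\end{proof}

\begin{lem}
\label{lem:compatible}
Suppose that $\ker\pi\subseteq\ker\pi'$, and either that we are in the inverse setting or that $|A|=1$. Then $(\pi,\pi')$ is compatible.
\end{lem}

\begin{proof}
Let $\gamma\colon S\to F'$ be the homomorphism $w\pi\mapsto w\pi'\sigma$. We first show that $s\sigma=s'\sigma$ implies $s\gamma=s'\gamma$ for $s,s'\in S$. Note that $\gamma$ maps idempotents to $1$. In the inverse setting the assertion follows from $ss^{-1}s'=s's'^{-1}s$.

Let $|A|=1$, and identify $F$ with $\mathbb{Z}$. The assertion is clear if $S$ consists of idempotents. Otherwise take $t\in S$ with $m:=t\sigma\neq0$; by symmetry, assume $m>0$. For all sufficiently large $n$, the interval $T(t^nst^n)$ has least point $\min T(t^n)$ and greatest point $nm+s\sigma+\max T(t^n)$. The same holds for $s'$. Hence $t^nst^n=t^ns't^n$ for large $n$, and applying $\gamma$ gives $s\gamma=s'\gamma$.

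So $\gamma$ induces a semigroup homomorphism $S\sigma\to F'$. In the inverse setting $S\sigma=H$, and we are done. If $|A|=1$, then $H$ is the group of fractions of the commutative semigroup $S\sigma$, so the homomorphism extends to $H$.
\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textit{Homomorphisms.} Let $\pi'$ be given by the proposed images of the generators. For an inverse subsemigroup we work in the inverse setting and put $y^{-1}\pi':=(y\pi')^{-1}$, since homomorphisms between inverse semigroups preserve inverses. If $(\pi,\pi')$ is not compatible, there is no homomorphism, by Lemma~\ref{lem:compatible}. Otherwise we apply Proposition~\ref{prop:kernel}.

\smallskip
\textit{Isomorphisms.} Let $n$ be the number of elements of $\FI(A)$ of norm at most $\ell$. By \eqref{eq:norm}, each generator $s$ of $S$ has at most $n$ left divisors in $S$, that is, elements $t\in S$ with $s\in\{t\}\cup tS$. If $\alpha\colon S\to S'$ is an isomorphism, then $s\alpha$ has at most $n$ left divisors in $S'$. The non-empty prefixes of a shortest word for $s\alpha$ in the semigroup generators of $S'$ represent distinct left divisors. So that word has length at most $n$.

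We can therefore compute a finite list of maps from the generators of $S$ to $S'$ which includes the restrictions of all isomorphisms, and a similar list in the opposite direction. For each pair of maps, one from each list, we decide whether both extend to homomorphisms. If they do, we check whether the two composites fix the generators. We have $S\cong S'$ if and only if some pair passes both tests.

\smallskip
\textit{Freeness.} Suppose $S$ is generated as an inverse semigroup by $m$ elements. If $S$ is free, then it maps onto the free abelian group of the same rank, so this rank is at most $m$. It remains to test whether $S$ is isomorphic to one of $\FI_1,\dots,\FI_m$.
\end{proof}

\section{Remarks and open problems}
\label{sec:remarks}

A finitely generated subsemigroup of a free inverse semigroup of infinite rank involves only finitely many letters, so nothing is lost by taking $A$ finite.

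Our algorithms call general decision procedures for monadic second-order logic, and we have made no attempt to optimise them. The sentences used for Theorem~\ref{thm:A} are particularly simple, which suggests that a direct construction of tree automata could do better.

\begin{question}
What is the complexity of deciding finite presentability for finitely generated inverse subsemigroups of $\FI_2$, and for finitely generated plain subsemigroups?
\end{question}

Theorem~\ref{thm:C} does not cover plain subsemigroups in higher rank, and Lemma~\ref{lem:compatible} fails for them. For instance, $a^2$, $ab$, $ba$ and $b^2$ freely generate a free semigroup, so they can be given arbitrary images. Yet they satisfy $a^2(ba)^{-1}b^2=ab$ in the free group. Within free semigroups the isomorphism problem is nevertheless decidable \cite{CHK}.

\begin{question}
Is the isomorphism problem decidable for finitely generated plain subsemigroups of $\FI_n$ when $n\geq2$?
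\end{question}

\end{document}
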